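\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\NPPP}{\mathsf{NP}^{\mathsf{PP}}}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\WE}{\textnormal{\textsc{Weight Enumerator}}}
\newcommand{\BC}{\textnormal{\textsc{Balanced Choice}}}
\newcommand{\TwoInFour}{\textnormal{\textsc{2-in-4-Sat}}}
\newcommand{\calL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
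\DeclareMathOperator{\gap}{gap}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\title{The Complexity of Recognizing Weight Enumerators\\ of Binary Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a given polynomial is the weight enumerator of a binary linear code is $\NPPP$-complete under polynomial-time many-one reductions. Weight enumerators therefore have no characterization that can be checked in the polynomial hierarchy, unless the hierarchy collapses. Hardness holds even when the polynomial satisfies the MacWilliams conditions and is the average of two weight enumerators. The reduction gives each coset of a subcode its own range of weights. All cosets but one serve to force the structure of the code, and the last tests an exact counting condition. For codes with no more words than coordinates, a separate construction shows that the problem is $\NP$-complete.
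\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Many properties of an error-correcting code depend only on how many of its words have each weight. These counts determine the minimum distance, the probability of an undetected error on a symmetric channel, and the corresponding counts for the dual code~\cite{Mac63,MS77}. They are collected in the \emph{weight enumerator}
\[
 W_C(t)=\sum_{c\in C}t^{\wt(c)}
\]
of a linear code $C\subseteq\F_2^n$. The enumerator is a histogram: it lists the weights and forgets which word has which weight.

In existence questions, the enumerator is often known before the code. The MacWilliams identities, divisibility conditions, and Gleason's theorem can leave a single candidate polynomial~\cite{Gle71,CS90}. The best-known example is Sloane's question about a doubly even self-dual $[72,36,16]$ code~\cite{Slo73}, which asks exactly whether one explicit polynomial is a weight enumerator. Which polynomials are weight enumerators?

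Strong necessary conditions are available. The MacWilliams transform must have nonnegative integer coefficients, and linear and semidefinite programs give further restrictions~\cite{Del73,Jaf00,Sch05}. Candidates that survive these tests are treated one at a time, often by computer search. To our knowledge, it was not known whether some efficiently checkable list of conditions could be sufficient, or even whether recognition is $\NP$-hard.

We determine the complexity of the problem. The evident procedure is to guess a generator matrix and count the words of each weight. We show that the problem is complete for the class that this procedure defines.

\subsection{Our Results}

An instance of \WE{} is a list $A_0,\ldots,A_n$ of nonnegative integers written in binary. It asks whether $W(t)=\sum_iA_it^i$ is the weight enumerator of a linear code in $\F_2^n$. If $W(1)=2^\kappa$, the \emph{MacWilliams transform} of $W$ is $2^{-\kappa}\sum_iA_i(1-t)^i(1+t)^{n-i}$. All our reductions are deterministic polynomial-time many-one reductions.

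\begin{theorem}[$\NPPP$-Completeness]\label{thm:main}
\WE{} is $\NPPP$-complete. This holds even when the MacWilliams transform of $W$ has nonnegative integer coefficients and the input includes generator matrices of two codes $C_1,C_2\subseteq\F_2^n$ of equal dimension with $W=(W_{C_1}+W_{C_2})/2$.
\end{theorem}

The hard instances lie in every convex set that contains the weight enumerators of all codes of their length and dimension. In particular, no linear or semidefinite relaxation rejects any of them. Completeness also rules out characterizations of a much more general kind.

\begin{corollary}[No Efficient Characterization]\label{cor:ph}
If \WE{} belongs to the polynomial hierarchy, then the hierarchy collapses. If it belongs to $\NP$ or to $\coNP$, then $\PH=\NP$.
\end{corollary}

The problem remains hard when the code is small enough for its words to be listed.

\begin{theorem}[$\NP$-Completeness for Small Codes]\label{thm:small}
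\WE{} is $\NP$-complete on instances with $W(1)\le n$.
\end{theorem}

Both hardness results also hold if the length of the code is left unrestricted. Table~\ref{tab:landscape} summarizes the classification. Its first row is elementary: one tries every assignment of the weights to the messages and inverts a Fourier transform.

\begin{table}[ht]
\centering
\begin{tabular}{@{}ll@{}}
\toprule
Dimension of the Code & Complexity of Recognition\\
\midrule
Fixed & Polynomial time\\
At most $\log_2n$ & $\NP$-complete (Theorem~\ref{thm:small})\\
Unrestricted & $\NPPP$-complete (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Recognizing Weight Enumerators of Binary Linear Codes of Length $n$.}
\label{tab:landscape}
\end{table}

\paragraph{Proof Techniques.}
A many-one reduction must write down every coefficient of $W$. This creates two competing requirements. The coefficients must be easy to compute, yet they must force any realizing code to contain a hard counting problem.

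We meet the two requirements in different parts of the code. Long repetition blocks split the range of weights into polynomially many windows, one for each coset of a subcode. One coset carries the counting problem. Its histogram is a known polynomial plus a known multiple of a single hard number, and we prescribe the histogram obtained when that number is zero. This histogram alone does not identify the instance. The other cosets display the instance one Fourier coefficient at a time, so their histograms are easy to compute.

It remains to tie the displayed coefficients to those of the hard coset. As a function of the coset, each coefficient is a sum of characters with nonnegative multiplicities. If such a function takes its value at $0$ again at some point, then it is periodic under that point. We give each coefficient, or each pair of alternative coefficients, its own period. This period carries the hard coset to the coset where the coefficient is displayed.

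\subsection{Related Work}

\paragraph{Conditions on Weight Enumerators.}
The classical restrictions are due to MacWilliams~\cite{Mac63}, Gleason~\cite{Gle71}, and Delsarte~\cite{Del73}. Conway and Sloane~\cite{CS90} used shadows to restrict the enumerators of self-dual codes, and Jaffe~\cite{Jaf00} used split enumerators to exclude candidates. It is also classical that the weights determine the code once they are labeled by messages; see Bogart, Goldberg, and Gordon~\cite{BGG78}. The difficulty studied here comes entirely from the missing labels.

\paragraph{Hardness in Coding Theory.}
Earlier hardness results take the code as the input. Deciding whether it has a word of a given weight is $\NP$-complete~\cite{BMT78}, as is the minimum distance problem~\cite{Var97}. Computing its enumerator is $\#\mathsf P$-hard~\cite{JVW90}, and Vyalyi~\cite{Vya03} proved hardness of approximation. These results do not directly apply when the input is the enumerator, since the realizing code need not be the one that a reduction has in mind. For a different inverse problem, Borobia and Canogar~\cite{BC17} proved that recognizing the real spectra of nonnegative matrices is $\NP$-hard.

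\paragraph{Counting and Histograms.}
The class $\NPPP$ is known from probabilistic planning~\cite{LGM98}. Our source problem uses the standard encoding of circuits by cubic polynomials over $\F_2$~\cite{EK90,Mon17}. Identifying individuals inside a histogram by placing them at separated scales is a technique used for anonymous games by Chen, Durfee, and Orfanou~\cite{CDO15} and by Liu~\cite{Liu26}. Their scales are probabilities spread over an exponential range. Ours are block lengths and must be polynomially bounded, so we identify only sums of a bounded number of generators.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and the source problems. Section~\ref{sec:overview} proves the coset lemma shared by both reductions and outlines them. Sections~\ref{sec:general} and~\ref{sec:small} give the constructions and their correctness proofs. Section~\ref{sec:proofs} derives the main results. The appendix contains four routine verifications.

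\section{Preliminaries}\label{sec:prelim}

We identify vectors in $\F_2^k$ with subsets of $[k]$, and write $\chi_\ell(x)=(-1)^{\ell\cdot x}$ and $s_i=\chi_{\{i\}}$. We call $\ell$ a \emph{form}, and a \emph{singleton} if $|\ell|=1$. The \emph{histogram} of $\varphi\colon\F_2^k\to\Z$ is the Laurent polynomial $\sum_xt^{\varphi(x)}$. It determines the maximum of $\varphi$. By Parseval's identity, it also determines the sum of the squared Fourier coefficients of $\varphi$.

\begin{definition}[Admissible Functions]
Let $E=\F_2^\tau$. A function $f\colon E\to\Z$ is \emph{admissible} if $f=\sum_{y\in E}m(y)\chi_y$ with nonnegative integers $m(y)$.
\end{definition}

Admissibility is preserved by sums and by multiplication by a character. If $f$ is admissible and $f(0)=1$, then $f$ is a character. We use two further facts.

\begin{lemma}[Positivity]\label{lem:positive}
Let $f$ be admissible and $e,h\in E$.
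\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item We have $|f(e)|\le f(0)$. If $f(h)=f(0)$, then $f(e+h)=f(e)$.
\item For all signs $\epsilon,\epsilon'$, we have $\epsilon f(e)+\epsilon'f(h)\le f(0)+\epsilon\epsilon'f(e+h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality is immediate. If $f(h)=f(0)$, then $\chi_y(h)=1$ whenever $m(y)>0$. For (ii), expand $\sum_ym(y)(1-\epsilon\chi_y(e))(1-\epsilon'\chi_y(h))\ge0$.
\end{proof}

\subsection{Counting Classes}

A language belongs to $\CeP$ if membership is equivalent to a polynomial-time predicate accepting exactly half of the strings of a given polynomial length~\cite{Wag86}. Tor\'an~\cite{Tor91} proved that $\NPPP=\exists\cdot\CeP$. Hence the following problem is $\NPPP$-complete: given a Boolean circuit $\Gamma(\omega,\xi)$, decide whether some $\omega$ satisfies $\sum_\xi(-1)^{\Gamma(\omega,\xi)}=0$. We also use the equality $\NPPP=\NP^{\#\mathsf P}$ and Toda's theorem $\PH\subseteq\mathsf P^{\PP}$~\cite{Tod91}.

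\subsection{Source Problems}

For a polynomial $F$ over $\F_2$, let $\gap(F)$ be the sum of $(-1)^F$ over all assignments to its variables.

\begin{definition}[\BC]
The input is a multilinear polynomial $F_*$ over $\F_2$ of degree at most three, given as a list of monomials, and disjoint pairs $(r_{i,0},r_{i,1})_{i\in[h]}$ of its variables. For $\omega\in\{0,1\}^h$, put $F_\omega=F_*+\sum_ir_{i,\omega_i}$, regarded as a polynomial in all the variables of $F_*$. The question is whether $\gap(F_\omega)=0$ for some $\omega$.
\end{definition}

\begin{lemma}[Hardness of the Source]\label{lem:source}
\BC{} is $\NPPP$-hard, even on instances where $h\ge1$, $F_*$ has at least two monomials, and flipping $\omega_1$ negates $\gap(F_\omega)$ for every $\omega$.
\end{lemma}

Appendix~\ref{app:source} gives the proof. We consider only instances with these properties.

For small codes we use \TwoInFour. Each clause is a list of four unnegated variables, with repetitions allowed, and requires exactly two of its four entries to be true. This problem is $\NP$-complete by Schaefer's dichotomy theorem~\cite{Sch78}.

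\section{Overview of the Reductions}\label{sec:overview}

Both reductions begin by replacing one histogram with polynomially many labeled histograms. We prove this step first and then outline the two constructions.

\subsection{Separating the Cosets}

\begin{definition}[Profiles and Targets]
Fix $k,\tau\ge1$ and $E=\F_2^\tau$. A \emph{profile} $f$ assigns an admissible function $f_\ell\colon E\to\Z$ to each nonzero form $\ell\in\F_2^k$. Its \emph{sector} at $e\in E$ is the function
\[
 \varphi_e=\sum_{\ell\ne0}f_\ell(e)\chi_\ell\colon\F_2^k\to\Z .
\]
A \emph{target} consists of an integer $n_0\ge1$ and Laurent polynomials $(H_e)_{e\in E}$. Each $H_e$ is the histogram of $2^k$ numbers from $\{-n_0,-n_0+2,\ldots,n_0\}$ with mean zero, and $n_0$ occurs exactly once in $H_0$. A profile \emph{realizes} the target if $\varphi_e$ has histogram $H_e$ for every $e$.
\end{definition}

We write $f_i$ for $f_{\{i\}}$. Let $\langle e\rangle=\sum_{j=0}^{\tau-1}2^je_j$ be the integer with binary digits $e$. Given a target, put $R=3n_0$, $n=n_0+R(2^\tau-1)$, and
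\begin{equation}\label{eq:W}
 W(t)=\sum_{e\in E}\sum_zH_{e,z}\,t^{R\langle e\rangle+(n_0-z)/2},
\end{equation}
where $H_{e,z}$ is the coefficient of $t^z$ in $H_e$.

\begin{lemma}[Coset Separation]\label{lem:sectors}
If a profile $f$ realizes the target, then $W$ is the weight enumerator of a code $C(f)$ of length $n$ and dimension $k+\tau$. Conversely, if $W$ is the weight enumerator of a binary linear code of any length, then some profile realizes the target.
\end{lemma}
\begin{proof}
Write $f_\ell=\sum_ym(\ell,y)\chi_y$. The code $C(f)$ has messages $(x,e)\in\F_2^k\times E$. It has $m(\ell,y)$ coordinates equal to $\ell\cdot x+y\cdot e$ for each $\ell\ne0$ and $y$, and $2^jR$ coordinates equal to $e_j$ for each $j$. The number of coordinates of the first kind is $\varphi_0(0)=\max\varphi_0=n_0$. Thus the message $(x,e)$ has weight $R\langle e\rangle+(n_0-\varphi_e(x))/2$, which vanishes only at $(0,0)$. This proves the first claim.

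Now let $C$ have enumerator $W$. Every word $c$ has weight in a window $[\nu R,\nu R+n_0]$ for a unique integer $\nu=\nu(c)\in[0,2^\tau-1]$. Each window contains $2^k$ words. Since $2n_0<R$, the triangle inequality gives
\[
 \nu(c+c')\le\nu(c)+\nu(c').
\]
Hence window $0$ is a subcode $C_0$, the function $\nu$ is constant on its cosets, and each window is exactly one coset.

Choose a word $g_j$ in window $2^j$ for each $0\le j<\tau$. Every sum of words among $g_0,\ldots,g_{j-1}$ has $\nu<2^j$, so the $g_j$ are independent modulo $C_0$. Therefore $e\mapsto\nu(\sum_je_jg_j)$ is a bijection onto $\{0,\ldots,2^\tau-1\}$. It is bounded above by the bijection $e\mapsto\langle e\rangle$, so the two coincide.

A basis of $C_0$ and the words $g_j$ identify $C$ with $\F_2^k\times E$. For $\ell\ne0$, let $m(\ell,y)$ count the coordinates equal to $\ell\cdot x+y\cdot e$. These numbers define a profile. The word $(x,e)$ has weight $\bar w_e-\varphi_e(x)/2$, where $\bar w_e$ is the mean weight of its coset. Since $H_e$ has mean zero, \eqref{eq:W} gives $\bar w_e=R\langle e\rangle+n_0/2$. Thus $\varphi_e$ has histogram $H_e$.
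\end{proof}

Two changes of a profile preserve all its histograms. We may change the basis of $\F_2^k$. We may also choose a linear map $\theta\colon E\to\F_2^k$ and \emph{translate} each sector to $x\mapsto\varphi_e(x+\theta(e))$. The latter multiplies each $f_\ell$ by a character of $E$, so it preserves admissibility.

\subsection{The Reduction for General Codes}\label{sec:overview-general}

\begin{theorem}[Reduction from \BC]\label{thm:reduction}
From an instance of \BC{} one can compute in polynomial time a target with $n_0$ and $|E|$ polynomially bounded. Some profile realizes this target if and only if $\gap(F_\omega)=0$ for some $\omega$.
\end{theorem}

\paragraph{A Histogram with One Hard Parameter.}
List the monomials of $F_*$, followed by $r_{1,\omega_1},\ldots,r_{h,\omega_h}$, as $\mu_1,\ldots,\mu_J$. Thus $J\ge3$. Introduce new variables $z_1,\ldots,z_J$, put $z_0=z_J$, and define the \emph{links}
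\[
 \sigma_j=(-1)^{z_{j-1}+z_j+\mu_j},\qquad j\in[J].
\]
The last $h$ links are the \emph{choice links}; only they depend on $\omega$. Let $v_*$ be the number of variables of $F_*$.

\begin{lemma}[Cycle Identity]\label{lem:cycle}
As a function of the $v_*+J$ variables, $\sum_j\sigma_j$ has histogram
\[
 2^{v_*}(t+t^{-1})^J+\gap(F_\omega)\,(t-t^{-1})^J .
\]
\end{lemma}
\begin{proof}
Fix the variables of $F_*$. The map $z\mapsto(\sigma_1,\ldots,\sigma_J)$ is two-to-one onto the sign vectors with product $(-1)^{F_\omega}$. Summing over $z$ therefore gives $(t+t^{-1})^J+(-1)^{F_\omega}(t-t^{-1})^J$. Now sum over the other variables.
\end{proof}

We place a multiple of $\sum_j\sigma_j$ in one sector and prescribe the histogram with gap zero. The remaining sectors force the Fourier coefficients of this sector, leaving only the choice of $\omega$ free.

\paragraph{Why the Subcode Needs Odd Weights.}
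We label the variables by repetition blocks of distinct but nearly equal lengths. Such blocks need not be recoverable from the weights. For example, the direct sum of three repetition codes of length two has enumerator $(1+t^2)^3$. So does the inequivalent code spanned by $110000$, $101000$, and $111111$, whose three lightest nonzero words sum to zero. We exclude such dependencies by giving every lightest word an odd weight. For this purpose each variable receives a partner, and one coordinate holds their sum. This coordinate contributes only an independent sign to the hard sector.

\subsection{The Reduction for Small Codes}

When $k=1$, a profile is a single admissible function, and a target prescribes its absolute values. The problem is then to choose signs that make the Fourier transform nonnegative. We use large values on a subgroup of index two to force the signs there. On the other coset, nonnegativity says that a matrix with prescribed absolute values has zero row and column sums.

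\section{Hardness for General Codes}\label{sec:general}

We prove Theorem~\ref{thm:reduction}. We first define a profile $f^\omega$ for every $\omega$. We then show that any profile realizing the target has the same hard-sector histogram as some $f^\omega$.

\subsection{Variables and Sectors}

The \emph{primary} variables are those of $F_*$ together with $z_1,\ldots,z_J$. Let $V$ be their set and $v=|V|=v_*+J$. Each $i\in V$ has a new \emph{partner} variable $i^\circ$. We number all $k=2v$ variables by $[k]$ and call the forms $\{i,i^\circ\}$ \emph{partner forms}.

Let $\calL$ be the family of all subsets of $V$ of size between two and five. Every form in the Fourier expansion of a link $\sigma_j$ belongs to $\calL$, and it meets $\{z_1,\ldots,z_J\}$ in exactly $\{z_{j-1},z_j\}$. Hence different links use different forms. Their coefficients are multiples of $1/4$ of absolute value at most one.

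Partition $\calL$ into \emph{classes}. For the choice link $\sigma_j$ of the pair $(r_{i,0},r_{i,1})$, the two forms $\{z_{j-1},z_j,r_{i,0}\}$ and $\{z_{j-1},z_j,r_{i,1}\}$ make up one \emph{choice class}. Every other form of $\calL$ is a class by itself.

Let $U$ be the smallest $\F_2$-vector space with $|U|>|\calL|$. Index the classes as $\Lambda_u$ by distinct nonzero elements $u\in U$. Put $\Lambda_u=\emptyset$ for the remaining elements, including $u=0$. Adjoin two basis vectors $a,b$ and set
\[
 E=U\oplus\operatorname{span}(a,b),\qquad
 E_a=U\cup(a+U),\qquad E_b=U\cup(b+U).
\]

\paragraph{Scales.}
Set
\[
 M=4|E|,\qquad c=2M,\qquad G=vc+v+M|\calL|,\qquad \Delta=4kG,\qquad Q=8k^6 .
\]
Put $c_i=c$ for primary variables and $c_i=0$ for partners. For $i\in[k]$ and $x\subseteq[k]$, define
\[
 d_i=2kQ^6+\sum_{j=1}^6i^jQ^{j-1},\qquad D_i=\Delta d_i,\qquad d(x)=\sum_{i\in x}d_i .
\]
All these numbers are bounded by a polynomial in $v$. The following property is proved in Appendix~\ref{app:lengths}.

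\begin{lemma}[Separated Lengths]\label{lem:lengths}
We have $2kQ^6\le d_i<(2k+1)Q^6$. If $|x|\le6$ and $d(y)=d(x)$, then $y=x$.
\end{lemma}

\paragraph{The Intended Profiles.}
Fix $\omega$ and write $M\sum_j\sigma_j=\sum_{\ell\in\calL}p^\omega_\ell\chi_\ell$. Each $p^\omega_\ell$ is a multiple of $|E|$ with $|p^\omega_\ell|\le M$. On a choice class the two coefficients are $M$ and $0$, in an order determined by $\omega$. All other coefficients are independent of $\omega$. Define $f=f^\omega$ as follows.
\begin{itemize}[nosep]
\item For each variable $i$, let $f_i=D_i\one_{E_a}+c_i\one_{E_b}$.
\item For each partner form $\ell$, let $f_\ell\equiv1$.
\item For $\ell\in\Lambda_u$, let $f_\ell$ equal $M$ on $\{0,a+u\}$, equal $p^\omega_\ell$ on $\{a+b,b+u\}$, and vanish elsewhere.
\item For every other form, let $f_\ell\equiv0$.
\end{itemize}
The functions $f_i$ are admissible because $D_i,c_i$ are even and $E_a,E_b$ are subgroups of index two. For $\ell\in\Lambda_u$, Fourier inversion gives the multiplicities
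\begin{equation}\label{eq:mult}
 m(\ell,y)=\bigl(1+\chi_y(a+u)\bigr)\,\frac{M+p^\omega_\ell\chi_y(a+b)}{|E|},
\end{equation}
which are nonnegative even integers. Thus $f^\omega$ is a profile. Table~\ref{tab:sectors} lists its sectors, using
\[
 L=\sum_{i\in[k]}D_is_i,\qquad \rho=c\sum_{i\in V}s_i,\qquad \pi=\sum_{i\in V}s_is_{i^\circ}.
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Sector $e$ & $\varphi_e-\pi$ & Role\\
\midrule
$0$ & $L+\rho+M\sum_{\ell\in\calL}\chi_\ell$ & determines the subcode\\
$u\ne0$ & $L+\rho$ & makes the singletons $U$-periodic\\
$a+u$ & $L+M\sum_{\ell\in\Lambda_u}\chi_\ell$ & gives $\Lambda_u$ the period $a+u$\\
$a+b+u$, $u\ne0$ & $0$ & forces coefficients to vanish\\
$b+u$ & $\rho+\sum_{\ell\in\Lambda_u}p^\omega_\ell\chi_\ell$ & displays the coefficients of $\Lambda_u$\\
$a+b$ & $M\sum_j\sigma_j$ & tests the gap\\
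\bottomrule
\end{tabular}
\caption{The Sectors of $f^\omega$. Here $u$ ranges over $U$.}
\label{tab:sectors}
\end{table}

\paragraph{The Target.}
Put $n_0=\sum_iD_i+G=\varphi_0(0)$. This value is attained only at $x=0$, since every $f_i(0)$ is positive.

For $e\ne a+b$, let $H_e$ be the histogram of $\varphi_e$. It does not depend on $\omega$. Indeed, dependence is possible only in a sector $b+u$ with $\Lambda_u$ a choice class. Exchanging $r_{i,0}$ with $r_{i,1}$, together with their partners, transforms one version of that sector into the other.

In sector $a+b$, the partners occur only in $\pi$. By Lemma~\ref{lem:cycle}, the histogram of this sector is
\begin{equation}\label{eq:hard}
 \Bigl(2^{v_*}(t^M+t^{-M})^J+\gap(F_\omega)(t^M-t^{-M})^J\Bigr)(t+t^{-1})^v .
\end{equation}
We prescribe
\[
 H_{a+b}=2^{v_*}(t^M+t^{-M})^J(t+t^{-1})^v .
\]
This polynomial has nonnegative integer coefficients. It is the average of \eqref{eq:hard} over two choices $\omega$ that differ only in $\omega_1$. Hence it has the total mass, mean, and range required of a target. Appendix~\ref{app:compute} computes all the $H_e$ in polynomial time.

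\subsection{Correctness of the Reduction}

If $\gap(F_\omega)=0$, then $f^\omega$ realizes the target by \eqref{eq:hard}. For the converse, let $f'$ be any profile realizing the target, and let $\varphi'_e$ be its sectors. Unprimed symbols refer to an intended profile $f^\omega$; the choice of $\omega$ does not matter until the last step. We recover the subcode first, then the periods, and finally the coefficients of the hard sector.

\begin{lemma}[Recovering the Subcode]\label{lem:subcode}
After a change of basis of $\F_2^k$, we have $f'_\ell(0)=f_\ell(0)$ for every $\ell\ne0$.
\end{lemma}
\begin{proof}
Consider the code with $f_\ell(0)$ coordinates equal to $\ell\cdot x$ for each $\ell$. Its weight function is $w=(n_0-\varphi_0)/2$. Let $C'$ and $w'$ be the corresponding code and weight function for $f'$. The functions $w$ and $w'$ have the same histogram, in which $0$ occurs once. By construction,
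\begin{equation}\label{eq:coarse}
 \Delta d(x)\le w(x)\le\Delta d(x)+G .
\end{equation}

\step{Finding a Basis.}
By \eqref{eq:coarse} and Lemma~\ref{lem:lengths}, the $k$ numbers $w(\{i\})$ are distinct and lie in $[2kQ^6\Delta,(2k+1)Q^6\Delta]$. Every other nonzero weight is at least $4kQ^6\Delta$. Each $w(\{i\})$ is odd, because $D_i,c_i,M$ are even and $i$ belongs to exactly one partner form.

Let $g_i\in C'$ be the word of weight $w(\{i\})$. For $i\ne j$, the word $g_i+g_j$ is nonzero and has even weight. Its weight is therefore at least $4kQ^6\Delta$. It follows that the supports of $g_i$ and $g_j$ share at most $Q^6\Delta$ coordinates. Since $\wt(g_i)>(k-1)Q^6\Delta$, each $g_i$ has a coordinate outside the supports of the others. Thus $g_1,\ldots,g_k$ is a basis of $C'$, and we use it as the standard basis.

\step{Identifying Short Sums.}
The triangle inequality and \eqref{eq:coarse} give $w'(x)\le\Delta d(x)+kG<\Delta(d(x)+1)$. Hence
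\[
 \lfloor w'(x)/\Delta\rfloor\le d(x)=\lfloor w(x)/\Delta\rfloor\qquad\text{for every }x.
\]
Both sides have the same sum over $x$, so equality holds throughout. Now suppose $|x|\le6$. The histograms agree, so $w'(x)=w(y)$ for some $y$. Then $d(y)=d(x)$, and Lemma~\ref{lem:lengths} gives $y=x$. Thus $w'(x)=w(x)$ whenever $|x|\le6$.

\step{Recovering the Coordinates.}
For nonempty $T\subseteq[k]$, put $N(T)=\sum_{\ell\supseteq T}f_\ell(0)$, and define $N'$ from $f'$ in the same way. Expanding the parity of $|\ell\cap x|$ gives
\[
 w(x)=\sum_{\emptyset\ne T\subseteq x}(-2)^{|T|-1}N(T),
\]
and likewise for $w'$ and $N'$. By induction on $|T|$, we obtain $N'(T)=N(T)$ for $|T|\le6$. For $|T|=6$ this number is zero. Since the $f'_\ell(0)$ are nonnegative, they vanish for all $|\ell|\ge6$. Downward induction on $|\ell|$ now gives $f'_\ell(0)=f_\ell(0)$ for $|\ell|\le5$.
\end{proof}

We keep this basis. By Lemma~\ref{lem:positive}(i), we now have $|f'_\ell(e)|\le f_\ell(0)$ for all $\ell$ and $e$. In particular, $f'_\ell$ vanishes identically unless $\ell$ is a singleton, a partner form, or a member of $\calL$. For a partner form, $f'_\ell$ takes only the values $\pm1$.

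\begin{lemma}[Reading a Labeled Sector]\label{lem:read}
If $e\in E_a$ and $f'_i(e)\ge0$ for every $i\in[k]$, then $\varphi'_e=\varphi_e$.
\end{lemma}
\begin{proof}
Put $\alpha_i=f'_i(e)$, so $0\le\alpha_i\le D_i+c_i$. The other coefficients of $\varphi'_e$ have absolute sum at most $G$. Comparing maxima gives
\[
 \sum_i\alpha_i+G\ge\max\varphi'_e=\max\varphi_e\ge\sum_iD_i .
\]
Consequently,
\[
 \sum_i|\alpha_i-D_i|=2\sum_i\max\{\alpha_i-D_i,0\}+\sum_i(D_i-\alpha_i)\le2vc+G\le3G .
\]
Thus $|\varphi'_e-L|\le4G$ everywhere. Table~\ref{tab:sectors} gives $|\varphi_e-L|\le G$.

Let $|x|\le5$, and choose $y$ with $\varphi'_e(x)=\varphi_e(y)$. Since $L(x)=\sum_iD_i-2\Delta d(x)$, we obtain $2\Delta|d(x)-d(y)|\le5G<2\Delta$. Hence $d(y)=d(x)$ and $y=x$. The difference $\varphi'_e-\varphi_e$ is a real multilinear polynomial of degree at most five that vanishes whenever $|x|\le5$. It is therefore zero.
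\end{proof}

Fix a basis of $E$ consisting of a basis of $U$ and the vectors $a,b$. For each basis vector $e$, let $\theta(e)=\{i:f'_i(e)<0\}$. Extend $\theta$ linearly and translate the sectors by it. This leaves sector $0$ unchanged and ensures that
\begin{equation}\label{eq:signs}
 f'_i(e)\ge0\qquad\text{for every variable $i$ and every basis vector $e$}.
\end{equation}

\begin{lemma}[Periods and Vanishing]\label{lem:periods}
The profile $f'$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Each $f'_i$ equals $D_i+c_i$ on $U$, $D_i$ on $a+U$, $c_i$ on $b+U$, and $0$ on $a+b+U$.
\item If $\ell\in\Lambda_u$, then $f'_\ell(b+u)=f'_\ell(a+b)$, and $f'_\ell(b+u')=0$ for every $u'\in U\setminus\{u\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a basis vector $u$ of $U$, \eqref{eq:signs} and Lemma~\ref{lem:read} give $f'_i(u)=D_i+c_i=f'_i(0)$. By Lemma~\ref{lem:positive}(i), each $f'_i$ is constant on every coset of $U$. In the same way, $f'_i(a)=D_i$. Thus $f'_i$ is positive on all of $E_a$, and Lemma~\ref{lem:read} applies to every sector in $E_a$.

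In particular, if $\ell\in\Lambda_u$, then $f'_\ell(a+u)=M=f'_\ell(0)$. Lemma~\ref{lem:positive}(i) gives
\begin{equation}\label{eq:period}
 f'_\ell(e+a+u)=f'_\ell(e)\qquad\text{for every }e\in E .
\end{equation}

Next consider a sector $a+b+u$ with $u\ne0$. Its histogram is that of $\pi$, so its squared coefficients sum to $v$. The $v$ partner forms already contribute this amount. All other coefficients in the sector therefore vanish. Since $U\ne\{0\}$ and $f'_i$ is constant on $a+b+U$, we get $f'_i=0$ on this whole coset. For $\ell\in\Lambda_u$, \eqref{eq:period} gives $f'_\ell(b+u')=f'_\ell(a+b+u+u')$. This proves (ii).

It remains to determine $f'_i(b)$. By \eqref{eq:signs} and Lemma~\ref{lem:positive}(ii),
\[
 0\le f'_i(b)\le f'_i(0)+f'_i(a+b)-f'_i(a)=c_i .
\]
By (ii), no form of $\calL$ occurs in sector $b$, because $\Lambda_0$ is empty. Comparing sums of squared coefficients in this sector gives $\sum_if'_i(b)^2=\sum_ic_i^2$. Hence $f'_i(b)=c_i$ for every $i$.
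\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Only the converse direction remains. Put $\beta_\ell=f'_\ell(a+b)$ for $\ell\in\calL$, and fix a nonempty class $\Lambda_u$. By Lemma~\ref{lem:periods},
\[
 \varphi'_{b+u}=\rho+\sum_{\ell\in\Lambda_u}\beta_\ell\chi_\ell+\sum_{i\in V}\pm s_is_{i^\circ}.
\]
Whatever the primary variables are, the partners can make the last sum equal to $v$. Moreover, $\sum_{\ell\in\Lambda_u}|\beta_\ell|\le2M=c$. Changing any nonempty set of primary variables from $0$ to $1$ thus loses at least $2c$ in $\rho$ and gains at most $2c$ in the middle sum. Hence
\[
 \max\varphi'_{b+u}=vc+v+\sum_{\ell\in\Lambda_u}\beta_\ell .
\]
The same formula holds for the intended sector. Comparing maxima and sums of squared coefficients gives
\[
 \sum_{\ell\in\Lambda_u}\beta_\ell=\sum_{\ell\in\Lambda_u}p^\omega_\ell,
 \qquad
 \sum_{\ell\in\Lambda_u}\beta_\ell^2=\sum_{\ell\in\Lambda_u}(p^\omega_\ell)^2 .
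\]
For a class with one form, the first equation determines $\beta_\ell$. For a choice class, the two coefficients have sum $M$ and squared sum $M^2$. Their product is zero, so they are $M$ and $0$ in some order.

These orders define a choice $\omega'$ with $\beta_\ell=p^{\omega'}_\ell$ for all $\ell\in\calL$. The singleton coefficients vanish in sector $a+b$, so
\[
 \varphi'_{a+b}=\sum_{\ell\in\calL}p^{\omega'}_\ell\chi_\ell+\sum_{i\in V}\pm s_is_{i^\circ}.
\]
The signs can be absorbed into the partners. This function therefore has histogram \eqref{eq:hard} with $\omega'$ in place of $\omega$. Its histogram is also $H_{a+b}$, which forces $\gap(F_{\omega'})=0$.
\end{proof}

\section{Hardness for Small Codes}\label{sec:small}

\begin{theorem}[Reduction from \TwoInFour]\label{thm:small-reduction}
From a nonempty instance of \TwoInFour{} one can compute in polynomial time a target with $k=1$ and with $n_0$ and $|E|$ polynomially bounded. Some profile realizes this target if and only if the instance is satisfiable.
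\end{theorem}

\subsection{The Matrix and the Target}

Form a nonnegative matrix $B$ with a row for each variable and a column for each clause. An entry counts the occurrences of the variable in the clause. Add a \emph{balancing column} that holds the sum of each row. Pad the matrix with at least one zero row and one zero column to size $P\times P$, where $P$ is a power of two and is linear in the size of the instance. Index its rows and columns by $Y=\F_2^{\log_2P}$, and let $T\ge1$ be the sum of its entries. A \emph{signing} of $B$ is a matrix $S$ with $|S|=B$ entrywise.

The instance is satisfiable if and only if some signing has all row and column sums zero. Indeed, a row sums to zero exactly when all its nonzero clause entries have the sign opposite to its balancing entry. These signs define an assignment. A clause column then sums to zero exactly when its clause is satisfied. The sum of the balancing column vanishes once all the other row and column sums do.

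Put $E_0=Y\times Y$ and $E=E_0\oplus\operatorname{span}(a)$. On $E_0$, define
\[
 K(y,y')=4TP^2+T\bigl(P\one_{y=0}-1\bigr)\bigl(P\one_{y'=0}-1\bigr).
\]
Its values lie in $[3TP^2,5TP^2]$, and its maximum is $K(0,0)$. For a signing $S$, define $f^S\colon E\to\Z$ by
\[
 f^S(e)=|E|K(e),\qquad f^S(a+e)=|E|S(e)\qquad(e\in E_0).
\]
The target has $n_0=|E|K(0,0)$ and $H_e=t^{f^S(e)}+t^{-f^S(e)}$ for $e\in E$. It does not depend on $S$. All its exponents are even and have absolute value at most $n_0$. A profile realizes it exactly when its single function $f'$ satisfies $|f'|=|f^S|$.

\subsection{Correctness of the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:small-reduction}]
For a function $g$ on $E_0$, write $\widehat g(\eta,\eta')=\sum_{y,y'}g(y,y')\chi_\eta(y)\chi_{\eta'}(y')$. The multiplicities of $f^S$ are the integers $\widehat K\pm\widehat S$. Thus $f^S$ is admissible if and only if $|\widehat S|\le\widehat K$ everywhere.

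We have $\widehat K(0,0)=4TP^4$, and $\widehat K(\eta,\eta')=TP^2$ when both arguments are nonzero. When exactly one argument is zero, $\widehat K$ vanishes. Since $|\widehat S|\le T$, admissibility is equivalent to
\[
 \widehat S(\eta,0)=\widehat S(0,\eta)=0\qquad\text{for all }\eta\ne0 .
\]
This says that all row sums of $S$ are equal and all column sums are equal. Because of the padding, they must then be zero. Hence some $f^S$ is admissible exactly when the instance is satisfiable.

It remains to show that an admissible $f'$ realizing the target may be taken to have the form $f^S$. Let $\epsilon(e)$ be the sign of $f'(e)$ for $e\in E_0$. If $\epsilon(e+h)=-\epsilon(e)\epsilon(h)$ for some $e,h\in E_0$, then Lemma~\ref{lem:positive}(ii) gives
\[
 9TP^2\le K(e)+K(h)+K(e+h)\le K(0,0)\le5TP^2,
\]
a contradiction. Thus $\epsilon$ is a character of $E_0$. Extend it to a character of $E$ and multiply $f'$ by it. The result is admissible, realizes the target, and is positive on $E_0$. It therefore equals $f^S$ for some signing $S$.
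\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership, guess a generator matrix with $n$ columns and independent rows. For each $i$, obtain the number of words of weight $i$ from a $\#\mathsf P$ oracle and compare it with $A_i$.

For hardness, apply Lemma~\ref{lem:source} and Theorem~\ref{thm:reduction}, and output the polynomial \eqref{eq:W}. The length $n$ is polynomially bounded, and each coefficient has at most $k+1$ bits. By Lemma~\ref{lem:sectors}, the output is a weight enumerator exactly when the source is a yes-instance.

Take two choices $\omega,\omega'$ that differ only in the first bit, and put $C_1=C(f^\omega)$ and $C_2=C(f^{\omega'})$. Each profile realizes the target formed by its own histograms, with the same $n_0$. Hence both codes have length $n$ and dimension $k+\tau$. Their generator matrices are explicit. Our target is the average of these two targets, and \eqref{eq:W} is linear in the histograms. Thus $W=(W_{C_1}+W_{C_2})/2$. Appendix~\ref{app:dual} verifies the MacWilliams conditions.
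\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ph}]
By Toda's theorem and Theorem~\ref{thm:main}, every language in $\PH$ reduces to \WE. If the problem lies in $\Sigma_j^p$ or $\Pi_j^p$, then so does all of $\PH$. Since $\PH$ is closed under complement, we get $\PH=\Sigma_j^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $W(1)\le n$, we can guess a generator matrix with $\log_2W(1)$ rows and list all its words in polynomial time. Hardness follows from Theorem~\ref{thm:small-reduction} and Lemma~\ref{lem:sectors}. These instances have $n_0\ge2$, so $W(1)=2^{\tau+1}\le6(2^\tau-1)\le n$.
\end{proof}

\section{Open Problems}

Our codes have many repeated coordinates, and the reductions use the repetitions to separate scales. Self-dual codes have rate one half and cannot contain long blocks of identical coordinates. Is recognition still hard for self-dual codes, or for codes with pairwise distinct coordinates?

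We have treated only the binary field. Over a larger field, scalar multiples of a coset share a window, and the parity argument in Lemma~\ref{lem:subcode} is unavailable. We expect the same classification over every fixed finite field, but both steps would need replacements.

Finally, our results concern a fully specified enumerator. They do not determine the complexity of deciding, from $n$, $k$, and $d$ alone, whether an $[n,k,d]$ code exists.

\appendix
\section{Details of the Reduction for General Codes}

\subsection{From Circuits to Cubic Polynomials}\label{app:source}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
Start with a circuit $\Gamma(\omega,\xi)$. Prepend a new bit $\omega_1$ to $\omega$ and add it modulo two to the output. This does not change the answer, and flipping $\omega_1$ now negates $\sum_\xi(-1)^{\Gamma(\omega,\xi)}$. Rewrite the circuit with NAND gates.

Introduce a variable $y_g$ for each input and each gate $g$, and write $y^{(i)}$ for the variable of the input $\omega_i$. For each gate $g$, let $g',g''$ be its inputs and introduce a multiplier $r_g$. Define
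\[
 F_*=y_{\mathrm{out}}+\sum_{\text{gates }g}r_g\bigl(y_g+1+y_{g'}y_{g''}\bigr)
     +\sum_{i=1}^h\Bigl(r_{i,1}y^{(i)}+r_{i,0}\bigl(y^{(i)}+1\bigr)\Bigr),
\]
reduced to multilinear form. We may assume that every input feeds some gate, so all these variables occur in $F_*$. The polynomial $F_\omega$ is affine in the multipliers $r_g,r_{i,0},r_{i,1}$. The coefficients of $r_{i,0}$ and $r_{i,1}$ both equal $y^{(i)}+\omega_i$.

The sum of $(-1)^{F_\omega}$ over the multipliers vanishes unless every gate equation holds and $y^{(i)}=\omega_i$ for every $i$. Each $\xi$ has exactly one such extension. If there are $N$ multipliers, then
\[
 \gap(F_\omega)=2^N\sum_\xi(-1)^{\Gamma(\omega,\xi)} .
\]
This proves hardness and the sign property. The polynomial has degree at most three and at least two monomials.
\end{proof}

\subsection{Separated Lengths}\label{app:lengths}

\begin{proof}[Proof of Lemma~\ref{lem:lengths}]
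Suppose $|x|\le6$. The power sums $\sum_{i\in x}i^j$ for $1\le j\le6$ are at most $6k^6<Q$. They are therefore the base-$Q$ digits of $d(x)-2kQ^6|x|$, and this number is less than $Q^6$. Taking $|x|=1$ gives the bounds on $d_i$.

If $|y|>|x|$, then $d(y)\ge2kQ^6(|x|+1)>d(x)$. Hence $d(y)=d(x)$ implies $|y|\le6$. The two sets then have the same size and the same first six power sums. Newton's identities give $y=x$.
\end{proof}

\subsection{Computing the Target}\label{app:compute}

The polynomial $H_{a+b}$ is given by an explicit product. Every other sector in Table~\ref{tab:sectors} is a sum of terms that each depend on one pair $(i,i^\circ)$, plus at most one additional term.

For $e\ne0$, the additional term involves at most five primary variables. We enumerate their values. For each assignment, the histogram is a product of $v$ Laurent polynomials, one per pair, multiplied by a power of $t$.

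For $e=0$, the additional term $M\sum_{\ell\in\calL}\chi_\ell$ is symmetric in the primary variables. It depends only on how many of them equal one, and its values can be computed by summing over $\calL$. We multiply the $v$ polynomials with a second indeterminate that records this number, and then apply the corresponding shifts.

All exponents are bounded by $n_0$, and all coefficients are at most $2^k$. There are $|E|=O(v^5)$ sectors. The whole target is therefore computable in polynomial time.

\subsection{The MacWilliams Conditions}\label{app:dual}

By linearity and the MacWilliams identity, the transform of $W=(W_{C_1}+W_{C_2})/2$ is the average of the enumerators of $C_1^\perp$ and $C_2^\perp$. Its coefficients are nonnegative. To prove that they are integers, we show that the two dual enumerators agree modulo two.

The generator matrices of $C_1$ and $C_2$ differ only in the $2M$ columns that belong to the first choice class. By \eqref{eq:mult}, in each code these columns can be arranged in $M$ pairs of identical columns. Exchanging the two coordinates in all these pairs simultaneously is a weight-preserving involution of the dual code. Modulo two, it suffices to count its fixed words.

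A fixed word equals $00$ or $11$ on each pair, and either value contributes zero to every parity check. The fixed words therefore have enumerator $(1+t^2)^MW_0(t)$, where $W_0$ enumerates the linear dependencies among the remaining columns. Those columns are the same in both codes, which proves the congruence.

\end{document}
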